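\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\mc}{\mathbf{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Thin}{\mathrm{Thin}}

\title{Geodesic tracking for ergodic products of mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a stationary ergodic product of mapping classes with finite first moment is sublinearly tracked by a Teichm\"uller geodesic if and only if curves have at most one positive exponential growth rate. In particular, every irreducible product is tracked. In the remaining cases we compute the exact rate of deviation from the best geodesic, and show that sample paths are still tracked by a path which is geodesic up to an additive constant.
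\end{abstract}

\section{Introduction}

The law of large numbers does not really need independence: by Birkhoff's theorem, it holds for every stationary ergodic sequence with finite mean. The same is true for products of matrices. Oseledets' theorem requires neither independence nor irreducibility, and in the geometric form given to it by Kaimanovich \cite{Ka87} it says that every integrable ergodic product of matrices follows a geodesic of the symmetric space, up to a sublinear error. In this paper we find out what becomes of this statement for mapping class groups.

Let $S$ be an orientable surface of genus $g$ with $p$ punctures, with complexity $\xi(S) := 3g-3+p \geq 1$. The mapping class group $G = \Mod(S)$ acts by isometries on the Teichm\"uller space $\T(S)$, with the Teichm\"uller metric $d$. Fix $x \in \T(S)$, and let $(g_n)_{n \geq 1}$ be a stationary ergodic sequence in $G$ with \emph{finite first moment}, that is, $\mathbb{E}[d(x, g_1 x)] < \infty$. We set
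$$w_n := g_1 \cdots g_n, \qquad A := \lim_{n \to \infty} \frac{d(x, w_n x)}{n},$$
where the \emph{drift} $A$ exists and is constant by Kingman's theorem. We say that the sequence has the \emph{sublinear tracking} property if almost surely there is a Teichm\"uller geodesic ray $\gamma$ with $d(w_n x, \gamma(An)) = o(n)$.

Tiozzo \cite{Ti} proved this property when the $g_n$ are independent and their law generates a non-elementary group. We remove both assumptions. The answer then depends on the \emph{exponents}
$$\lambda(\beta) := \lim_{n \to \infty} \frac{1}{n} \log \ell_{w_n x}(\beta)$$
of the simple closed curves $\beta$, where $\ell$ denotes hyperbolic length. Almost surely all these limits exist, and their values form a finite, non-random set $\Lambda \subset [0, \infty)$ with $\max \Lambda = A$. For $B \geq 0$, let
$$\Delta(B) := \max_{\lambda \in \Lambda} \ \min \{ \lambda, |B - \lambda| \}.$$

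\begin{theorem} \label{main}
A stationary ergodic sequence in $\Mod(S)$ with finite first moment has the sublinear tracking property if and only if $\Lambda$ contains at most one positive number. More precisely, the following hold almost surely.
\begin{enumerate}
\item For each $B \in [0, A]$ there is a geodesic ray $\gamma$ with $\gamma(0) = x$ and
$$\lim_{n \to \infty} \frac{d(w_n x, \gamma(Bn))}{n} = \Delta(B).$$
\item Every geodesic ray $\gamma$ satisfies, for all $B \geq 0$,
$$\liminf_{n \to \infty} \frac{d(w_n x, \gamma(Bn))}{n} \geq \Delta(B), \qquad \liminf_{n \to \infty} \frac{d(w_n x, \gamma)}{n} \geq \min \Delta.$$
\item There is a path $\rho : [0, \infty) \to \T(S)$ with $d(w_n x, \rho(n)) = o(n)$ and
$$\big|\, d(\rho(s), \rho(t)) - A|s-t| \,\big| \leq C \qquad \forall s, t \geq 0,$$
where $C$ depends only on $S$.
\end{enumerate}
\end{theorem}

Thus the literal analogue of Oseledets' theorem holds on $S$ if and only if $\xi(S) \leq 2$. On any surface, the sample path stays within $An/3 + o(n)$ of some geodesic ray, and for $\xi(S) \geq 3$ the constant $1/3$ cannot be improved (section \ref{sharp}).

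The tracking problem for mapping class groups was raised by Kaimanovich \cite{Ka00}, after he and Masur \cite{KM} had shown that non-elementary random walks converge to the Thurston boundary. Duchin \cite{Du} obtained tracking at the times when the geodesic is thick, and Tiozzo \cite{Ti} at all times. For independent increments, rates of tracking in $\T(S)$ and in related spaces were later given by Sisto \cite{Si}, Maher and Tiozzo \cite{MT} and Choi \cite{Ch1, Ch2}, among others.

Less was known for dependent increments. The theorem of Karlsson and Margulis \cite{KarMar} applies to the Weil--Petersson metric (see \cite{KL}), but not to the Teichm\"uller metric. Tiozzo observed \cite[Remark 8]{Ti} that his argument extends to cocycles, provided one assumes convergence to the boundary and can join the forward and backward limits by a geodesic. For general ergodic sequences, Karlsson \cite{Kar14} proved that the curves crossing a certain random foliation have exponent $A$. The existence of all the exponents is due to Thurston for the powers of one mapping class and to Horbez \cite{Ho} for random walks; in the ergodic case it was announced by Horbez and Karlsson (\cite{HK}, see also \cite{Kar19}). It is reproved below, but we do not claim it as new. What we add is the position of the sample path in $\T(S)$.

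\medskip

The main step is to show that convergence to the boundary need not be assumed. Call the sequence \emph{reducible} if there is a measurable function $\mc$, with values in non-empty multicurves, such that almost surely
$$\mc(g_1, g_2, \dots) = g_1 \, \mc(g_2, g_3, \dots),$$
and \emph{irreducible} otherwise. Non-elementary random walks are irreducible (section \ref{walks}). The next result is a Nielsen--Thurston classification for ergodic sequences.

\begin{theorem} \label{irred}
Let $(g_n)$ be a stationary ergodic sequence in $\Mod(S)$ with finite first moment and $A > 0$. Then it is irreducible if and only if it has positive drift in the curve graph. In this case $\Lambda = \{A\}$, almost every sample path $(w_n x)$ converges in the Thurston compactification to a uniquely ergodic foliation $F$, and the ray $\gamma$ from $x$ with vertical foliation $F$ satisfies $d(w_n x, \gamma(An)) = o(n)$.
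\end{theorem}

Here is the idea of the proof. After enlarging the probability space, there is always an equivariant projective foliation. If it is not minimal, we get an invariant multicurve and cut the surface along it. If it is minimal and $A>0$, we show that the sample path goes to infinity in the curve graph. Should it do so with zero speed, the curve graph geodesic joining its endpoints would be short, and the path would spend almost all of its time far from that geodesic. But steps taken far from it contribute very little to the Teichm\"uller distance between the endpoints, contradicting $A > 0$. Once the speed is positive, Tiozzo's argument applies. Finally, we put the pieces of the surface back together. The sample path moves in each piece at its own speed, while a geodesic ray either moves there at full speed or stays still: this is the origin of the formula for $\Delta$.

\section{General setting}

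\subsection{Cocycles} \label{cocycles}

A \emph{cocycle} consists of an invertible, ergodic, measure-preserving map $T$ of a standard probability space $(\Omega, \PP)$, and a measurable map $g : \Omega \to G$ with $\int d(x, g(\omega) x) \, d\PP < \infty$. Its products $w_n(\omega)$, $n \in \mathbb{Z}$, are defined by $w_1 = g$ and $w_{n+m}(\omega) = w_n(\omega) w_m(T^n \omega)$. Every sequence as in Theorem \ref{main} comes from a cocycle over the shift on $G^{\mathbb{Z}}$. A measurable map $\Phi$ from $\Omega$ to a $G$-space is \emph{equivariant} if $\Phi(T\omega) = g(\omega)^{-1} \Phi(\omega)$.

If $\varphi \geq 0$ is integrable, then for almost every $\omega$ and all sets $I_N \subseteq \{0, \dots, N\}$,
\begin{equation} \label{sparse}
\# I_N = o(N) \quad \Longrightarrow \quad \sum_{i \in I_N} \varphi(T^i \omega) = o(N).
\end{equation}
Indeed, $\varphi \leq M + \varphi 1_{\{\varphi > M\}}$; apply the ergodic theorem to the second term and let $M \to \infty$. In particular $d(w_n x, w_{n+1} x) = o(n)$.

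We shall use two operations. The first is to lift $g$ to an invertible ergodic \emph{extension} of $(\Omega, \PP, T)$. The second is to \emph{induce} on a set $\Omega_0$ of positive measure. If $n_j$ are the return times to $\Omega_0$, the induced cocycle has products $w_{n_j}$; it is integrable by Kac's formula, and by \eqref{sparse}
\begin{equation} \label{induce}
n_j / j \to 1/\PP(\Omega_0), \qquad d(w_n x, w_{n_j} x) = o(n) \quad \text{for } n_j \leq n < n_{j+1}.
\end{equation}
A cocycle is \emph{derived} from $g$ if it is obtained from $g$ by finitely many such operations. Deriving multiplies the drifts in $\T(S)$ and in the curve graph by one and the same positive number.

If $g$ takes values in a subgroup $G'$, and $G'' \subseteq G'$ has finite index, then some derived cocycle takes values in $G''$. To see this, consider the map $(\omega, u) \mapsto (T\omega, g(\omega)^{-1} u)$ of $\Omega \times G'/G''$, take an ergodic component which gives positive measure to $\Omega \times \{G''\}$, and induce on that set.

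\begin{definition}
A cocycle is \emph{totally irreducible} if no cocycle derived from it takes values in the stabilizer of a non-empty multicurve.
\end{definition}

\subsection{Teichm\"uller space}

A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves. We denote by $\MF$ the space of measured foliations, by $\PMF$ its projectivization, and by $\|F\|_y$ the square root of the extremal length of $F \in \MF$ at $y \in \T(S)$. One has (\cite{Ke}, \cite{GM})
\begin{equation} \label{kerck}
d(y, z) = \log \sup_{F \neq 0} \frac{\|F\|_y}{\|F\|_z}, \qquad \|F\|_y = \sup_{F' \neq 0} \frac{i(F, F')}{\|F'\|_y}.
\end{equation}
In particular, $\log \|F\|_y$ is a $1$-Lipschitz function of $y$, and if $F$ is a sum of disjoint foliations $F_j$, then $\|F_j\|_y \leq \|F\|_y \leq \sum_j \|F_j\|_y$. On the orbit of $x$, the functions $\|\cdot\|_y$ and $\ell_y$ are uniformly comparable, so either may be used to define the exponents. A curve has small extremal length if and only if it has small hyperbolic length, and then the two are comparable \cite{Mk}.

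A geodesic $\gamma$ is determined by its vertical and horizontal foliations $F^+, F^-$, which can be any jointly filling pair with $i(F^+, F^-) = 1$, and it depends continuously on the pair \cite{GM}. The unit area quadratic differential $q_t$ at $\gamma(t)$ has foliations $e^t F^+$ and $e^{-t} F^-$, and $\|F^\pm\|_{\gamma(t)} = e^{\mp t}$. Up to scale, every $F \neq 0$ is the vertical foliation of a ray starting at any given point.

A foliation $F$ is \emph{minimal} if $i(F, \beta) > 0$ for all curves $\beta$. In that case every $F' \neq 0$ with $i(F, F') = 0$ is minimal and is said to be \emph{equivalent} to $F$. Equivalence classes are compact in $\PMF$, and two inequivalent minimal foliations jointly fill. The curve graph $(\C(S), d_\C)$ is hyperbolic \cite{MM1}; when $\xi(S) = 1$ we mean the Farey graph. By Klarreich \cite{Kl}, its boundary is the space of equivalence classes of minimal foliations, and curves which converge in $\PMF$ to a minimal foliation converge to the corresponding boundary point.

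If $F \neq 0$ is not minimal, let $Z(F)$ be the set of curves $\beta$ with $i(\beta, F) = 0$, and let $\mc(F)$ be the set of curves in $Z(F)$ which cross no curve of $Z(F)$. This is a non-empty multicurve: it contains the closed leaves of $F$, and the essential boundary curves of the subsurfaces filled by its other components.

\begin{lemma} \label{fill}
Let $\beta_1, \dots, \beta_k$ be curves which fill $S$, and let $y \in \T(S)$. There is $C$ such that $d(y, z) \leq \log \sum_j \|\beta_j\|_z + C$ for all $z$. Likewise, if $V, H$ are the foliations of a unit area quadratic differential on $y$, then
$$d(y, z) \leq \log (\|V\|_z + \|H\|_z) + C,$$
where $C$ is uniform as long as $y$ lies over a compact subset of moduli space.
\end{lemma}

\begin{proof}
By compactness and \eqref{kerck}, every $F$ satisfies
$$\|F\|_y \leq C' \big( i(F, V) + i(F, H) \big) \leq C' (\|V\|_z + \|H\|_z) \|F\|_z,$$
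which gives the second claim. The first is proved in the same way.
\end{proof}

The next lemma is classical; its last part is a case of Minsky's estimates for annuli in flat metrics \cite{Mi92}. We include a proof for completeness.

\begin{lemma} \label{ray}
Let $\gamma$ be a geodesic ray with vertical foliation $F$, and $\beta$ a curve.
\begin{enumerate}
\item If $i(\beta, F) > 0$, then $\log \|\beta\|_{\gamma(t)} = t + O(1)$.
\item If $i(\beta, F) = 0$, then $\|\beta\|_{\gamma(t)}$ is bounded above.
\item If $i(\beta, F) = 0$ and $F$ has no cylinder of closed leaves, then $\|\beta\|_{\gamma(t)}^{-2} = O(1+t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{kerck}, $e^t i(\beta, F) \leq \|\beta\|_{\gamma(t)} \leq e^t \|\beta\|_{\gamma(0)}$.

2. The $q_0$-geodesic representative of $\beta$ is vertical. Hence $\beta$ is homotopic into any neighbourhood of the finite graph formed by the singularities, the punctures and the vertical saddle connections. Add to this graph a short initial segment of each remaining vertical separatrix, and attach a thin rectangle to each side of each edge. We obtain a neighbourhood $N$ of the original graph. Up to scale, $q_t$ is obtained from $q_0$ by multiplying horizontal lengths by $e^{2t}$. This only widens the rectangles, so $N$ embeds conformally in every $\gamma(t)$, in the same homotopy class. The family of loops in $N$ homotopic to $\beta$ has finite extremal length, which bounds $\|\beta\|^2_{\gamma(t)}$.

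3. A flat cylinder with core $\beta$ would be vertical, so there is none. Every loop homotopic to $\beta$ has $q_t$-length at least $e^{-t} i(\beta, F^-)$, and $i(\beta, F^-) > 0$. There is an annulus in $\gamma(t)$ with core $\beta$ and modulus $M = \|\beta\|^{-2}_{\gamma(t)}$, which we may assume to be large. As $q_t$ has boundedly many zeros, it has none on some subannulus $\{ |\mathrm{Im}\, \zeta| < m+2 \}/\mathbb{Z}$ with $m$ comparable to $M$. Write there $q_t = f \, d\zeta^2$.

Since $\int |f| \leq 1$, the mean value inequality shows that the harmonic function $u := \log (2/|f|)$ is positive for $|\mathrm{Im}\, \zeta| \leq m+1$. By the length bound, each horizontal circle has a point where $u \leq 2t + O(1)$. Harnack's inequality gives $u = O(1+t)$ for $|\mathrm{Im}\, \zeta| \leq m$. The gradient estimate in the covering strip then gives $|f'/f| = |\nabla u| = O((1+t)/m)$ for $|\mathrm{Im}\, \zeta| \leq 1$.

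Suppose that $m/(1+t)$ is large. Then $f/f(0)$ is uniformly close to $1$ for $|\mathrm{Im}\, \zeta| \leq 1$, so $\sqrt{f}$ is periodic and almost constant there. A primitive $\Psi$ of $\sqrt f$ is injective on this strip, satisfies $\Psi(\zeta+1) = \Psi(\zeta) + v$ for some $v \neq 0$, and its image contains the line $\Psi(0) + \mathbb{R} v$. This line yields a closed non-singular geodesic homotopic to $\beta$, and thus a flat cylinder, which is a contradiction.
\end{proof}

\subsection{Product regions}

Let $\mc$ be a multicurve, possibly empty. Let $\Y$ be the set of components of $S \setminus \mc$, viewed as punctured surfaces, other than the thrice-punctured spheres. Choose Fenchel--Nielsen coordinates for a pants decomposition containing $\mc$. For $Y \in \Y$, the coordinates of the curves interior to $Y$ define a map $\Pi_Y : \T(S) \to \T(Y)$. For $\alpha \in \mc$, the twist and length coordinates define $\Pi_\alpha := t_\alpha + i/\ell_\alpha$, with values in the hyperbolic plane of curvature $-4$. Together these maps identify $\T(S)$ with a product. Let $\Thin$ be the set where $\ell_\alpha \leq \epsilon$ for all $\alpha \in \mc$.

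\begin{theorem}[Minsky \cite{Mi96}] \label{minsky}
If $\epsilon$ is small enough, there is $C$, depending only on $S$ and $\epsilon$, such that for all $y, z \in \Thin$
\begin{equation} \label{sup}
\Big|\, d(y, z) - \max_{W \in \Y \cup \mc} d(\Pi_W y, \Pi_W z) \,\Big| \leq C,
\end{equation}
and for all $Y \in \Y$ and all measured foliations $F$ of $Y$
\begin{equation} \label{ext}
C^{-1} \|F\|_{\Pi_Y y} \leq \|F\|_y \leq C \|F\|_{\Pi_Y y}.
\end{equation}
\end{theorem}

Inequality \eqref{sup} is \cite[Theorem 6.1]{Mi96}. The comparison \eqref{ext} is obtained for curves in the course of its proof, and extends to foliations by continuity. We fix an $\epsilon$ which works for $S$ and for all its subsurfaces.

Let $G_\mc$ be the subgroup which fixes each curve of $\mc$ and each component of $S \setminus \mc$. It has finite index in the stabilizer of $\mc$ and preserves $\Thin$. Each $h \in G_\mc$ induces some $h_Y \in \Mod(Y)$, and by \eqref{kerck} and \eqref{ext}
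\begin{equation} \label{equiv}
d(\Pi_Y (hy), h_Y \Pi_Y y) \leq 2 \log C \qquad \forall y \in \Thin.
\end{equation}

\begin{lemma} \label{twist}
Let $y_n \in \Thin$ and $\alpha \in \mc$. If $d(y_n, y_{n+1}) = o(n)$ and $\log \ell_{y_n}(\alpha) = o(n)$, then $d(\Pi_\alpha y_0, \Pi_\alpha y_n) = o(n)$.
\end{lemma}

\begin{proof}
Let $u_n$ be the real part of $\Pi_\alpha y_n$. The point $\Pi_\alpha y_n$ is within $o(n)$ of $u_n + i$, and $d(u+i, u'+i) = \log(1 + |u-u'|) + O(1)$. By \eqref{sup} we get $|u_{n+1} - u_n| \leq e^{o(n)}$. Summing, $|u_n - u_0| \leq e^{o(n)}$, and the claim follows.
\end{proof}

\begin{definition}
A geodesic $\gamma$ is \emph{regularly recurrent} if its vertical foliation is minimal and there are times $t_j \to \infty$, with $t_{j+1}/t_j \to 1$, such that all $\gamma(t_j)$ lie over one compact subset of moduli space.

A \emph{product ray} is a path $\rho : [0, \infty) \to \Thin$, for some choice of $\mc$ and of coordinates, with the following properties. Each $\Pi_\alpha \rho$ is constant. For each $Y \in \Y$ there is a \emph{speed} $\lambda_Y \geq 0$ such that $\Pi_Y \rho$ is constant if $\lambda_Y = 0$, and $\Pi_Y \rho(t) = \gamma_Y(\lambda_Y t)$ for a regularly recurrent geodesic $\gamma_Y$ of $\T(Y)$ if $\lambda_Y > 0$.
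\end{definition}

We write $F_Y^\pm$ for the foliations of $\gamma_Y$. With the convention $\max \emptyset = 0$, inequality \eqref{sup} gives
\begin{equation} \label{rough}
\Big|\, d(\rho(s), \rho(t)) - |s-t| \max_Y \lambda_Y \,\Big| \leq C.
\end{equation}

\section{Irreducible cocycles}

Fix a curve $\alpha$. The function $d_\C(\alpha, h\alpha)$ is at most an affine function of $d(x, hx)$ \cite{MM1}, so every cocycle has a drift $a := \lim d_\C(\alpha, w_n \alpha)/n$ in the curve graph.

\subsection{Linear progress in the curve graph}

In this section we prove the following.

\begin{proposition} \label{progress}
If a cocycle is totally irreducible and $A > 0$, then $a > 0$.
\end{proposition}

The proof rests on two lemmas. The first is a properness statement, proved by a limiting argument in $\PMF$ like the one used in \cite{MM1} to show that $\C(S)$ is unbounded.

\begin{lemma} \label{proper}
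Let $K \subseteq \PMF$ be a compact set of minimal foliations, and $R > 0$. Only finitely many $h \in G$ satisfy both $K \cap hK \neq \emptyset$ and $d_\C(\alpha, h\alpha) \leq R$.
\end{lemma}

\begin{proof}
Suppose that $h_n$ are distinct such elements, and choose $F_n$ so that $[F_n]$ and $[h_n^{-1} F_n]$ belong to $K$. Replacing $(h_n, F_n)$ with $(h_n^{-1}, h_n^{-1} F_n)$ if necessary, and rescaling, we may assume that $\|h_n^{-1} F_n\|_x \leq \|F_n\|_x = 1$. The action on $\T(S)$ is properly discontinuous, so by Lemma \ref{fill} there is a curve $\beta$ with $\|h_n \beta\|_x \to \infty$ along a subsequence. On the other hand,
$$i(h_n \beta, F_n) = i(\beta, h_n^{-1} F_n) \leq \|\beta\|_x.$$
Along a further subsequence $F_n \to F$ with $[F] \in K$, and $h_n \beta / \|h_n \beta\|_x \to F'$. Then $i(F, F') = 0$, so $F'$ is minimal, and $h_n \beta$ converges to a boundary point of $\C(S)$. This is impossible, because $d_\C(\alpha, h_n \beta) \leq R + d_\C(\alpha, \beta)$.
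\end{proof}

For the second lemma, we recall the coarse description of $\T(S)$ by subsurface projections. To each essential connected subsurface $W$ which is not a pair of pants, including $S$ and annuli, one associates a space $\mathcal{H}_W$ and a projection $\pi_W : \T(S) \to \mathcal{H}_W$. Here $\mathcal{H}_W$ is a horoball if $W$ is an annulus and the curve graph of $W$ otherwise, and $\pi_S(y)$ is a shortest curve of $y$. Write $d_W(y, z)$ for the distance between the projections. There is $E = E(S)$ such that all $\mathcal{H}_W$ are $E$-hyperbolic and the following hold.
\begin{enumerate}
\item[(H1)] For each $L \geq E$, the sum of those $d_W(y, z)$ which are at least $L$ equals $d(y, z)$, up to multiplicative and additive errors depending only on $L$ and $S$.
\item[(H2)] If $W \neq S$ and $d_W(y, z) > E$, then every geodesic of $\C(S)$ from $\pi_S y$ to $\pi_S z$ passes within $E$ of $\partial W$.
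\item[(H3)] Given $y_1, y_2, y_3 \in \T(S)$, there is a point of $\T(S)$ whose projection to each $\mathcal{H}_W$ is within $E$ of all the sides of a geodesic triangle with vertices $\pi_W y_1, \pi_W y_2, \pi_W y_3$.
\end{enumerate}
These are Rafi's distance formula \cite{Ra} (see also \cite{Dur, EMR}), the bounded geodesic image theorem \cite{MM2}, and the existence of coarse medians (\cite{Bo}; see also \cite[section 7]{BHS}), which goes back to the centroids of Behrstock and Minsky \cite{BM}.

\begin{lemma} \label{retract}
There is $C = C(S, x, \alpha)$ with the following property. For each $h \in G$ and each geodesic $\sigma$ of $\C(S)$ from $\alpha$ to $h\alpha$, there is a map $r : G \to \T(S)$ such that, for all $u, v \in G$:
\begin{enumerate}
\item $d(r(1), x) \leq C$ and $d(r(h), hx) \leq C$;
\item $d(r(u), r(v)) \leq C d(ux, vx) + C$;
\item if $d_\C(u\alpha, \sigma) \geq d_\C(u\alpha, v\alpha) + C$, then $d(r(u), r(v)) \leq C$.
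\end{enumerate}
\end{lemma}

\begin{proof}
Let $r(u)$ be the point given by (H3) for $x, hx, ux$. Then $\pi_W r(u)$ is boundedly close to the nearest point projection of $\pi_W(ux)$ to a geodesic from $\pi_W x$ to $\pi_W (hx)$. In a hyperbolic space such a projection is $1$-Lipschitz up to an additive constant. Hence there is $E' = E'(S)$ such that $d_W(r(1), x) \leq E'$, $d_W(r(h), hx) \leq E'$ and
\begin{equation} \label{minW}
d_W(r(u), r(v)) \leq \min \{ d_W(ux, vx), d_W(x, hx) \} + E'
\end{equation}
for all $W$. Claims 1 and 2 follow from (H1), used with a large threshold.

For claim 3, note that $\pi_S(ux)$ is boundedly close to $u\alpha$, for every $u$. So if $C$ is large, a geodesic from $\pi_S(ux)$ to $\pi_S(vx)$ stays far from a geodesic from $\pi_S x$ to $\pi_S(hx)$. By hyperbolicity, the projection of the first to the second has bounded diameter, so $d_S(r(u), r(v))$ is bounded. If $W \neq S$, then $\partial W$ cannot be within $E$ of both geodesics, so $d_W(r(u), r(v)) \leq E + E'$ by (H2) and \eqref{minW}. These bounds do not depend on $C$, and we conclude by (H1).
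\end{proof}

\begin{proof}[Proof of Proposition \ref{progress}]
We are free to pass to derived cocycles. Since $\PMF$ is compact, the map $(\omega, [F]) \mapsto (T\omega, g(\omega)^{-1}[F])$ has an ergodic invariant probability measure which projects to $\PP$ (see \cite[section 1.5]{Ar}; this device is also the starting point of \cite{KL, Kar14}). Passing to this extension, we obtain an equivariant map $F : \Omega \to \PMF$.

If $F(\omega)$ were non-minimal with positive probability, then $\mc(F(\omega))$ would be constant on a set of positive measure, and the cocycle induced on that set would preserve a non-empty multicurve. So $F(\omega)$ is almost surely minimal. By inner regularity, it lies with positive probability in a compact set $K$ of minimal foliations. Inducing again, we may assume that $F(\omega) \in K$ for all $\omega$.

Now $F(\omega) = w_n F(T^n \omega)$ belongs to $K \cap w_n K$ for every $n$. As $A > 0$, we have $d(x, w_n x) \to \infty$ when $|n| \to \infty$. Therefore, by Lemma \ref{proper},
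$$N_R(\omega) := \# \{ n \in \mathbb{Z} \ : \ d_\C(\alpha, w_n(\omega) \alpha) \leq R \}$$
is almost surely finite for every $R$.

Suppose that $a = 0$. Let $C$ be the constant of Lemma \ref{retract}, fix an integer $k \geq 1$, and set $\varphi(\omega) := d(x, w_k(\omega) x) + 1$. Consider the set
$$\mathcal{B} := \{ \omega \ : \ d_\C(\alpha, w_k(\omega) \alpha) > R \ \text{ or } \ N_{2R+2C}(\omega) > M \}.$$
Choosing first $R$ and then $M$ large enough, we have $\int_{\mathcal{B}} \varphi \, d\PP \leq 1/k$.

Take a typical $\omega$ and a large $N$. Let $\sigma$ be a geodesic of $\C(S)$ from $\alpha$ to $w_{kN} \alpha$, and let $r$ be the corresponding map of Lemma \ref{retract}. Define
$$I_N := \{ 0 \leq i < kN \ : \ T^i \omega \notin \mathcal{B}, \ d_\C(w_i \alpha, \sigma) < R + C \}.$$
By the definition of $\mathcal{B}$, each vertex of $\sigma$ is within $R + C$ of $w_i \alpha$ for at most $M$ indices $i \in I_N$. Since $a = 0$, the geodesic $\sigma$ has $o(N)$ vertices, hence $\# I_N = o(N)$.

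For every $i$ we have $d(r(w_i), r(w_{i+k})) \leq C \varphi(T^i \omega)$. If $0 \le i < kN$, $i \notin I_N$ and $T^i \omega \notin \mathcal{B}$, then this distance is at most $C$, by the last part of the lemma. Summing over $i = 0, k, \dots, (N-1)k$, we get
$$d(x, w_{kN} x) \leq 2C + CN + C \sum_{i = 0}^{kN-1} (\varphi 1_{\mathcal{B}})(T^i \omega) + C \sum_{i \in I_N} \varphi(T^i \omega).$$
Divide by $N$ and let $N \to \infty$. The ergodic theorem and \eqref{sparse} give $kA \leq 2C$. As $k$ is arbitrary, this contradicts $A > 0$.
\end{proof}

\subsection{Sublinear tracking}

The second half of the next proof is Tiozzo's argument. It uses the following fact \cite[Lemma 7]{Ti}: if $D \geq 0$ is finite and measurable, and $D \circ T - D$ is integrable, then $D(T^n \omega) = o(n)$ almost surely.

\begin{proposition} \label{track}
If $a > 0$, then almost surely there is a regularly recurrent geodesic $\gamma$ with $d(w_n x, \gamma(An)) = o(n)$.
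\end{proposition}

\begin{proof}
Let $(\cdot \,|\, \cdot)$ be the Gromov product in $\C(S)$ based at $\alpha$. The $n$-th step has length $o(n)$, so $(w_n \alpha \,|\, w_{n+1} \alpha) \geq an - o(n)$. By hyperbolicity there is $\eta > 0$ such that $e^{-\eta (\beta_0 | \beta_m)} \leq 2 \sum_{j<m} e^{-\eta (\beta_j | \beta_{j+1})}$ for every finite chain of curves. Hence $w_n \alpha$ converges to a boundary point $L^+(\omega)$, and $(w_n \alpha \,|\, L^+) \geq an - o(n)$. In the same way, $w_{-n} \alpha$ converges to some $L^-(\omega)$, and $(w_{-n} \alpha \,|\, L^-) \geq an - o(n)$. Both limits are equivariant.

Where $L^+ = L^-$, we have $(w_{-n} \alpha \,|\, w_n \alpha) \geq an - o(n)$, hence $d_\C(w_{-n} \alpha, w_n \alpha) = o(n)$. But this distance has the same law as $d_\C(\alpha, w_{2n} \alpha)$, so after division by $n$ it tends to $2a$ in probability. Thus $L^+ \neq L^-$ almost surely.

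Let $P(\omega)$ be the set of Teichm\"uller lines having one foliation in the class $L^+(\omega)$ and the other in $L^-(\omega)$, and put
$$D(\omega) := \sup_{\gamma \in P(\omega)} d(x, \gamma).$$
This is finite, because the two classes are compact. It is measurable for the completion of $\PP$, because $\{ D > R \}$ is the projection of a Borel subset of $\Omega \times \PMF^2$. By equivariance, $D(T^n \omega) = \sup_{\gamma \in P(\omega)} d(w_n x, \gamma)$. Hence $|D(T\omega) - D(\omega)| \leq d(x, g(\omega) x)$, and $D(T^n \omega) = o(n)$.

Choose $\gamma \in P(\omega)$ and times $s_n$ with $d(w_n x, \gamma(s_n)) \leq D(T^n \omega)$. Then $|s_n|/n \to A > 0$ and $|s_{n+1} - s_n| = o(n)$, so the sign of $s_n$ is eventually constant. Reversing $\gamma$ if needed, we have $s_n/n \to A$, which proves tracking.

Finally, take $R$ with $\PP(D \leq R) > 0$. The successive times $n_j$ at which $D(T^{n_j} \omega) \leq R$ satisfy $n_{j+1}/n_j \to 1$, and $\gamma(s_{n_j})$ is within $R$ of the orbit of $x$. Both foliations of $\gamma$ are minimal, so $\gamma$ is regularly recurrent.
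\end{proof}

\section{General cocycles}

\subsection{Tracking by product rays}

We now cut the surface along a largest invariant multicurve. This imitates the reduction of a single mapping class; reduction systems for measured groupoids were developed by Kida \cite{Ki}.

\begin{theorem} \label{structure}
For every cocycle, almost surely there is a product ray $\rho$ such that $d(w_n x, \rho(n)) = o(n)$. It can be chosen so that the topological type of its multicurve $\mc$ and its set of speeds are not random, and so that $\mc$ is empty only if the cocycle is totally irreducible.
\end{theorem}

\begin{proof}
Let us first check that it is enough to find the rays for a derived cocycle. For an extension, this is because the sample paths are the same. If $\rho$ works at $\omega \in \Omega_0$ for the cocycle induced on $\Omega_0$, then by \eqref{induce} the product ray $t \mapsto \rho(\PP(\Omega_0) t)$ works at $\omega$ for the original cocycle. For almost every other $\omega$, there is $k > 0$ with $T^k \omega \in \Omega_0$, and we translate the ray of $T^k \omega$ by $w_k(\omega)$.

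Among the multicurves preserved by some derived cocycle, let $\mc$ have the largest number of components. It is empty exactly when the cocycle is totally irreducible. By section \ref{cocycles}, we may assume that $g$ itself takes values in $G_\mc$. Changing the basepoint, we may also assume that $x \in \Thin$.

Let $Y \in \Y$ and $x_Y := \Pi_Y x$. By \eqref{sup} and \eqref{equiv}, the map $g_Y : \Omega \to \Mod(Y)$ has finite first moment. It is totally irreducible: if a cocycle derived from $g_Y$ preserved a non-empty multicurve $\mc'$ of $Y$, then the same operations applied to $g$ would give a cocycle preserving $\mc \cup \mc'$. Let $\lambda_Y$ be the drift of $g_Y$ in $\T(Y)$. If $\lambda_Y = 0$, then $(w_n)_Y x_Y$ is within $o(n)$ of $x_Y$. If $\lambda_Y > 0$, then by Propositions \ref{progress} and \ref{track} it is within $o(n)$ of $\gamma_Y(\lambda_Y n)$, for a regularly recurrent geodesic $\gamma_Y$. By \eqref{equiv}, the same is true of $\Pi_Y (w_n x)$.

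For $\alpha \in \mc$ the length $\ell_{w_n x}(\alpha)$ is constant, so by Lemma \ref{twist} the point $\Pi_\alpha (w_n x)$ is within $o(n)$ of $\Pi_\alpha x$. Let $\rho$ be the product ray with coordinates $\gamma_Y(\lambda_Y t)$ when $\lambda_Y > 0$, whose other coordinates are those of $x$. Then $d(w_n x, \rho(n)) = o(n)$ by \eqref{sup}.
\end{proof}

\subsection{Product rays and geodesics}

The rest of the argument is deterministic. Say that a curve $\beta$ \emph{cuts} $Y \in \Y$ if it is a curve of $Y$, or if it crosses a curve of $\mc$ adjacent to $Y$. When $\lambda_Y > 0$, the foliation $F_Y^+$ is minimal in $Y$, so this happens exactly when $i(\beta, F_Y^+) > 0$.

\begin{lemma} \label{exponents}
Let $\rho$ be a product ray and $\beta$ a curve. Let $\lambda$ be the largest speed of a component cut by $\beta$, or $0$ if there is none. Then $\log \|\beta\|_{\rho(t)} = \lambda t + O(1)$.
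\end{lemma}

\begin{proof}
If $\beta \in \mc$, its hyperbolic length is constant and we are done. Otherwise, remove from $S$ the curves of $\mc$ which $\beta$ does not cross, and let $W$ be the resulting component which contains $\beta$. The members of $\Y$ inside $W$ are precisely those cut by $\beta$. In the same Fenchel--Nielsen coordinates, $\Pi_W \rho$ is a product ray of $\T(W)$ with largest speed $\lambda$. By \eqref{rough}, \eqref{kerck} and \eqref{ext}, we get $\big| \log \|\beta\|_{\rho(t)} \big| \leq \lambda t + O(1)$.

If $\lambda > 0$, let $Y$ be a component cut by $\beta$ with $\lambda_Y = \lambda$. By \eqref{ext} we have $\|F_Y^+\|_{\rho(t)} \leq C e^{-\lambda t}$, hence $\|\beta\|_{\rho(t)} \geq C^{-1} i(\beta, F_Y^+) e^{\lambda t}$.
\end{proof}

\begin{proposition} \label{straight}
Let $\rho$ be a product ray whose speeds are all $0$ or $1$, and not all $0$. Let $F := \sum_{\lambda_Y = 1} F_Y^+$. Then every geodesic ray $\gamma$ whose vertical foliation is proportional to $F$ satisfies $d(\gamma(t), \rho(t)) = o(t)$.
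\end{proposition}

\begin{proof}
Each $\alpha \in \mc$ has $i(\alpha, F) = 0$, and $F$ has no cylinder of closed leaves. By Lemma \ref{ray}, $\|\alpha\|_{\gamma(t)}$ is bounded above, and $\log \|\alpha\|_{\gamma(t)} = o(t)$.

Let $y_t$ be obtained by moving from $\gamma(t)$ for a fixed time $\tau$ along the ray with vertical foliation $\sum_{\alpha \in \mc} \alpha$; if $\mc$ is empty, let $y_t := \gamma(t)$. This divides $\|\sum \alpha\|$ by $e^\tau$, so for $\tau$ large we have $y_t \in \Thin$ for all $t$. Moreover $d(y_t, \gamma(t)) \leq \tau$ and $\log \ell_{y_t}(\alpha) = o(t)$. By Lemma \ref{twist}, $\Pi_\alpha y_t$ is within $o(t)$ of the constant $\Pi_\alpha \rho$.

Now let $Y \in \Y$ and $z_t := \Pi_Y y_t$. By Theorem \ref{minsky}, $d(z_s, z_t) \leq |s-t| + O(1)$, and $\|\cdot\|_{z_t}$ is uniformly comparable to $\|\cdot\|_{\gamma(t)}$ on the foliations of $Y$.

Suppose that $\lambda_Y = 0$. Then the curves of $Y$ are disjoint from $F$. By Lemma \ref{ray}, a finite family of curves filling $Y$ has bounded extremal length at $z_t$. Hence $z_t$ stays in a bounded set, by Lemma \ref{fill}.

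Suppose that $\lambda_Y = 1$. By \eqref{kerck},
$$\|F_Y^+\|_{\gamma(t)} \leq \|F\|_{\gamma(t)} = O(e^{-t}), \qquad \|F_Y^-\|_{\gamma(t)} = O(e^t).$$
So $e^t F_Y^+$ and $e^{-t} F_Y^-$ have bounded extremal length at $z_t$. These are the foliations of the unit area quadratic differential at $\gamma_Y(t)$. By Lemma \ref{fill}, $d(z_{t_j}, \gamma_Y(t_j))$ is bounded along the recurrence times $t_j$ of $\gamma_Y$. Since $t_{j+1}/t_j \to 1$, it follows that $d(z_t, \gamma_Y(t)) = o(t)$.

All the coordinates of $y_t$ and $\rho(t)$ are thus within $o(t)$, and we conclude by \eqref{sup}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ be the product ray of Theorem \ref{structure}. By \eqref{rough} we have $A = \max_Y \lambda_Y$, and claim 3 holds. By Lemma \ref{exponents} all the exponents exist, and $\Lambda$ consists of the speeds $\lambda_Y$, together with $0$ if $\mc \neq \emptyset$. So $\Lambda$ is finite and non-random, with maximum $A$.

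Let us prove claim 1. If $A = 0$, any ray works. Otherwise the set
$$J := \{ Y \in \Y \ : \ \lambda_Y > 0, \ 2\lambda_Y \geq B \}$$
is non-empty. Let $\rho'$ be the product ray with coordinates $\gamma_Y(t)$ for $Y \in J$, whose other coordinates are those of $\rho(0)$. The distance between the $Y$-coordinates of $\rho(n)$ and $\rho'(Bn)$ is $n|B - \lambda_Y|$ if $Y \in J$, and $n \lambda_Y$ if $Y \notin J$. In both cases it equals $n \min \{ \lambda_Y, |B - \lambda_Y| \}$. By \eqref{sup},
$$d(\rho(n), \rho'(Bn)) = n \Delta(B) + O(1).$$
Proposition \ref{straight} provides a geodesic ray $\gamma$ from $x$ with $d(\gamma(t), \rho'(t)) = o(t)$, and the claim follows.

For claim 2, let $\gamma$ be any ray, with vertical foliation $F$. For each $\lambda \in \Lambda$, choose a curve $\beta$ with exponent $\lambda$. By \eqref{kerck},
$$d(w_n x, \gamma(t)) \geq \big| \log \|\beta\|_{w_n x} - \log \|\beta\|_{\gamma(t)} \big|.$$
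By Lemma \ref{ray}, the right-hand side is at least $|t - \lambda n| - o(n)$ if $i(\beta, F) > 0$, and at least $\lambda n - o(n)$ if $i(\beta, F) = 0$, uniformly in $t \geq 0$. Taking the maximum over $\lambda$, we obtain
$$d(w_n x, \gamma(t)) \geq n \Delta(t/n) - o(n)$$
uniformly in $t$, which gives both inequalities.

Finally, claims 1 and 2 show that sublinear tracking is equivalent to $\Delta(A) = 0$, that is, to $\Lambda \subseteq \{0, A\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
If the sequence is reducible, we induce on a set where the equivariant multicurve is constant. The induced cocycle has bounded orbits in $\C(S)$, so $a = 0$.

Suppose that the sequence is irreducible. Let $\rho$ be as in Theorem \ref{structure}, and let $F := \sum_{\lambda_Y > 0} F_Y^+$, which is non-zero as $A > 0$. If $\mc \neq \emptyset$, then $F$ is not minimal, and by Lemma \ref{exponents}
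$$Z(F) = \{ \beta \ : \ \lambda(\beta) = 0 \}.$$
The right-hand side is a measurable, equivariant function of $(g_1, g_2, \dots)$. Hence so is the non-empty multicurve $\mc(F)$, which contradicts irreducibility. Thus $\mc = \emptyset$, the cocycle is totally irreducible, and $a > 0$ by Proposition \ref{progress}.

It also follows that $\Lambda = \{A\}$, and that $\rho$ is a regularly recurrent geodesic with vertical foliation $F$, travelled at speed $A$. By Masur's criterion \cite{Mas}, the vertical foliation of a recurrent ray is uniquely ergodic. By Proposition \ref{straight}, the ray from $x$ with vertical foliation $F$ tracks the sample path.

Lastly, $\log \|F\|_{w_n x} = -An + o(n)$, so $\ell_{w_n x}(F) \to 0$. If a subsequence of $(w_n x)$ converges to $[F']$ in the Thurston compactification, then along it $c_n \ell_{w_n x} \to i(F', \cdot)$ on $\MF$, for some $c_n \to 0$. Hence $i(F', F) = 0$, and $[F'] = [F]$ by unique ergodicity.
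\end{proof}

\section{Applications}

\subsection{Random walks} \label{walks}

For independent increments, we obtain a criterion which applies to all measures.

\begin{corollary}
Let $\mu$ be any probability measure on $\Mod(S)$, and let the $g_n$ be independent with law $\mu$. The following are equivalent:
\begin{enumerate}
\item there is $A \geq 0$ such that almost surely some geodesic ray $\gamma$ satisfies $d(w_n x, \gamma(An)) = o(n)$;
\item $\mu$ has finite first moment, and there is at most one positive exponent.
\end{enumerate}
The condition on the exponents holds whenever $\mu$ has finite first moment and the group generated by its support preserves no finite non-empty set of curves.
\end{corollary}

\begin{proof}
Condition 1 implies $d(x, g_n x) = d(w_{n-1} x, w_n x) = o(n)$. By the second Borel--Cantelli lemma, $\mu$ then has finite first moment. The equivalence now follows from Theorem \ref{main}.

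If the walk is reducible, then by independence the law $\nu$ of the equivariant multicurve satisfies $\nu = \sum_h \mu(h) \, h\nu$. The finitely many atoms of $\nu$ of largest weight are then permuted by the support of $\mu$, so their components form a finite invariant set of curves. Thus, under the last hypothesis the walk is irreducible, and $\Lambda = \{A\}$ by Theorem \ref{irred} if $A > 0$, and trivially if $A = 0$.
\end{proof}

A non-elementary group preserves no finite set of curves, and in that case $A > 0$ by \cite{KM}. So we recover the theorem of \cite{Ti}.

\subsection{The largest possible deviation} \label{sharp}

\begin{corollary}
Consider stationary ergodic sequences in $\Mod(S)$ with finite first moment.
\begin{enumerate}
\item If $\xi(S) \leq 2$, all of them have the sublinear tracking property.
\item For each of them, on any surface, almost surely there is a geodesic ray $\gamma$ from $x$ with $d(w_n x, \gamma) \leq An/3 + o(n)$.
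\item If $\xi(S) \geq 3$, there is a finitely supported random walk with $A > 0$ such that almost surely every geodesic ray $\gamma$ satisfies $d(w_n x, \gamma) \geq An/3 - o(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. We have $\xi(S) = \# \mc + \sum_{Y \in \Y} \xi(Y)$. If $\Y$ has two elements, then $\mc \neq \emptyset$ and $\xi(S) \geq 3$. So for $\xi(S) \leq 2$ there is at most one positive exponent.

2. Every $\lambda \in [0, A]$ is within $A/3$ of either $0$ or $2A/3$. Hence $\Delta(2A/3) \leq A/3$, and we apply Theorem \ref{main}.

3. Some curve separates $S$ into two pieces $Y_1, Y_2$ of positive complexity: cut off a one-holed torus, or a disc with three punctures if the genus is zero. Let $f_j$ be supported on $Y_j$ and pseudo-Anosov there, with translation length $\tau_j$ in $\T(Y_j)$. Replacing $f_2$ by a power, we may assume that $\theta := \tau_1/(3\tau_2) \leq 1$. Let $g_n$ be $f_1 f_2$ with probability $\theta$, and $f_1$ otherwise.

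The two maps commute. By the law of large numbers, \eqref{equiv}, Lemma \ref{twist} and \eqref{sup}, the sample path is tracked by the product ray which follows their axes at speeds $\tau_1$ and $\theta \tau_2 = \tau_1/3$. Thus $A = \tau_1$ and $\Lambda = \{0, A/3, A\}$. If $B \leq 2A/3$, the exponent $A$ gives $\Delta(B) \geq A/3$. If $B \geq 2A/3$, the exponent $A/3$ gives the same bound. The claim follows from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
\textsc{Arnold, L.}, \textit{Random dynamical systems}, Springer, Berlin, 1998.

\bibitem{BHS}
\textsc{Behrstock, J.}, \textsc{Hagen, M.} and \textsc{Sisto, A.}, \textit{Hierarchically hyperbolic spaces II: combination theorems and the distance formula}, Pacific J. Math. {\bf 299} (2019), 257--338.

\bibitem{BM}
\textsc{Behrstock, J.} and \textsc{Minsky, Y.}, \textit{Centroids and the rapid decay property in mapping class groups}, J. Lond. Math. Soc. {\bf 84} (2011), 765--784.

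\bibitem{Bo}
\textsc{Bowditch, B.}, \textit{Large-scale rank and rigidity of the Teichm\"uller metric}, J. Topol. {\bf 9} (2016), 985--1020.

\bibitem{Ch1}
\textsc{Choi, I.}, \textit{Central limit theorem and geodesic tracking on hyperbolic spaces and Teichm\"uller spaces}, Adv. Math. {\bf 431} (2023).

\bibitem{Ch2}
\textsc{Choi, I.}, \textit{Random walks and contracting elements I: deviation inequality and limit laws}, arXiv:2207.06597.

\bibitem{Du}
\textsc{Duchin, M.}, \textit{Thin triangles and a multiplicative ergodic theorem for Teichm\"uller geometry}, arXiv:math/0508046.

\bibitem{Dur}
\textsc{Durham, M.}, \textit{The augmented marking complex of a surface}, J. Lond. Math. Soc. {\bf 94} (2016), 933--969.

\bibitem{EMR}
\textsc{Eskin, A.}, \textsc{Masur, H.} and \textsc{Rafi, K.}, \textit{Large-scale rank of Teichm\"uller space}, Duke Math. J. {\bf 166} (2017), 1517--1572.

\bibitem{GM}
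\textsc{Gardiner, F.} and \textsc{Masur, H.}, \textit{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. {\bf 16} (1991), 209--237.

\bibitem{Ho}
\textsc{Horbez, C.}, \textit{The horoboundary of outer space, and growth under random automorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 49} (2016), 1075--1123.

\bibitem{HK}
\textsc{Horbez, C.}, \textit{A multiplicative ergodic theorem for mapping class groups}, notes of a lecture on joint work with A. Karlsson, MSRI, October 2016.

\bibitem{Ka87}
\textsc{Kaimanovich, V. A.}, \textit{Lyapunov exponents, symmetric spaces and a multiplicative ergodic theorem for semisimple Lie groups}, Zap. Nauchn. Sem. LOMI {\bf 164} (1987), 29--46.

\bibitem{Ka00}
\textsc{Kaimanovich, V. A.}, \textit{The Poisson formula for groups with hyperbolic properties}, Ann. of Math. {\bf 152} (2000), 659--692.

\bibitem{KM}
\textsc{Kaimanovich, V. A.} and \textsc{Masur, H.}, \textit{The Poisson boundary of the mapping class group}, Invent. Math. {\bf 125} (1996), 221--264.

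\bibitem{Kar14}
\textsc{Karlsson, A.}, \textit{Two extensions of Thurston's spectral theorem for surface diffeomorphisms}, Bull. Lond. Math. Soc. {\bf 46} (2014), 217--226.

\bibitem{Kar19}
\textsc{Karlsson, A.}, \textit{Elements of a metric spectral theory}, arXiv:1904.01398.

\bibitem{KL}
\textsc{Karlsson, A.} and \textsc{Ledrappier, F.}, \textit{On laws of large numbers for random walks}, Ann. Probab. {\bf 34} (2006), 1693--1706.

\bibitem{KarMar}
\textsc{Karlsson, A.} and \textsc{Margulis, G.}, \textit{A multiplicative ergodic theorem and nonpositively curved spaces}, Commun. Math. Phys. {\bf 208} (1999), 107--123.

\bibitem{Ke}
\textsc{Kerckhoff, S.}, \textit{The asymptotic geometry of Teichm\"uller space}, Topology {\bf 19} (1980), 23--41.

\bibitem{Ki}
\textsc{Kida, Y.}, \textit{The mapping class group from the viewpoint of measure equivalence theory}, Mem. Amer. Math. Soc. {\bf 196} (2008), no. 916.

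\bibitem{Kl}
\textsc{Klarreich, E.}, \textit{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. {\bf 16} (2022), 705--723.

\bibitem{MT}
\textsc{Maher, J.} and \textsc{Tiozzo, G.}, \textit{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. {\bf 742} (2018), 187--239.

\bibitem{Mk}
\textsc{Maskit, B.}, \textit{Comparison of hyperbolic and extremal lengths}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 10} (1985), 381--386.

\bibitem{Mas}
\textsc{Masur, H.}, \textit{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. {\bf 66} (1992), 387--442.

\bibitem{MM1}
\textsc{Masur, H.} and \textsc{Minsky, Y.}, \textit{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. {\bf 138} (1999), 103--149.

\bibitem{MM2}
\textsc{Masur, H.} and \textsc{Minsky, Y.}, \textit{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. {\bf 10} (2000), 902--974.

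\bibitem{Mi92}
\textsc{Minsky, Y.}, \textit{Harmonic maps, length, and energy in Teichm\"uller space}, J. Differential Geom. {\bf 35} (1992), 151--217.

\bibitem{Mi96}
\textsc{Minsky, Y.}, \textit{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. {\bf 83} (1996), 249--286.

\bibitem{Ra}
\textsc{Rafi, K.}, \textit{A combinatorial model for the Teichm\"uller metric}, Geom. Funct. Anal. {\bf 17} (2007), 936--959.

\bibitem{Si}
\textsc{Sisto, A.}, \textit{Tracking rates of random walks}, Israel J. Math. {\bf 220} (2017), 1--28.

\bibitem{Ti}
\textsc{Tiozzo, G.}, \textit{Sublinear deviation between geodesics and sample paths}, Duke Math. J. {\bf 164} (2015), 511--539. Statement numbers refer to the arXiv version.

\end{thebibliography}
\end{document}
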